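\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\mero}{\dashrightarrow}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Trianalytic subvarieties of the Hilbert scheme\\[1mm]
of points on a non-generic K3 surface}
\end{center}
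\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Verbitsky proved that the Hilbert scheme $M^{[n]}$ of a generic K3 surface
$M$ without automorphisms has no proper trianalytic subvarieties. We treat
all K3 surfaces of algebraic dimension zero, with all hyperk\"ahler metrics
on $M^{[n]}$. Every proper trianalytic subvariety comes from a meromorphic
map of degree at least two from $M$ onto a K3 surface $W$, and is
bimeromorphic to a Hilbert scheme of $W$. There are none if the Picard
number of $M$ is at most 7, and this bound is sharp. If $M$ has no curves,
they exist exactly when a symplectic automorphism of order between 2 and $n$
preserves the K\"ahler class. The same criterion holds for an arbitrary K3
surface, outside countably many values of one parameter of the metric.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An overview}

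A subvariety $Z$ of a hyperk\"ahler manifold $X$ is {\bf trianalytic} if it
is analytic in each of the complex structures given by the quaternions.
We call $Z$ {\bf proper} if $0<\dim Z<\dim X$.

Let $M$ be a K3 surface, $\rho(M)$ its Picard number, and $M^{[n]}$,
$n\geq2$, its Hilbert scheme of points. A K\"ahler class on $M^{[n]}$ has
the form
\[ \omega=\omega_M-t\delta,\qquad \omega_M\in H^{1,1}(M,\R),\quad t>0, \]
where $2\delta$ is the class of the divisor of non-reduced subschemes.
Each K\"ahler class contains a unique hyperk\"ahler metric.

Verbitsky \cite{V3} proved that none of these metrics has a proper
trianalytic subvariety, under two hypotheses: $M$ has no automorphisms, and
$M$ is Mumford--Tate generic for some hyperk\"ahler structure. The second
hypothesis implies that $M$ has no curves, and in particular that it has
algebraic dimension zero. The later papers \cite{KV,GK,SV} deal with other
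deformation types, and with subvarieties which persist on a very general
deformation. For special metrics, examples are provided by fixed loci of
symplectic automorphisms, studied in \cite{KMO}. Such an example exists
(Claim \ref{fixed}) under the following condition.

\begin{itemize}
\item[(A)] $M$ has a symplectic automorphism of order $d$, $2\leq d\leq n$,
which preserves $\omega_M$.
\end{itemize}

Our main result allows automorphisms, curves and arbitrary
Mumford--Tate groups.

\begin{theorem}\label{main}
Let $M$ be a K3 surface of algebraic dimension zero, and $\omega$ any
K\"ahler class on $M^{[n]}$.
\begin{itemize}
\item[(i)] Let $Z\subset M^{[n]}$ be a proper trianalytic subvariety of
dimension $2m$. Then there is a K3 surface $W$ and a dominant meromorphic map
$M\mero W$ of degree $d$, $2\leq d\leq n/m$, such that $Z$ is bimeromorphic
to $W^{[m]}$.
\item[(ii)] If $\rho(M)\leq7$, then $M^{[n]}$ has no proper trianalytic
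subvarieties. For every $n$, the number 7 cannot be increased.
\item[(iii)] Assume that $M$ has no curves, or that the complement of its
curves is simply connected, or that $\rho(M)\leq11$. Then $M^{[n]}$ has a
proper trianalytic subvariety if and only if {\rm (A)} holds.
\end{itemize}
\end{theorem}

\begin{proof} See Subsection \ref{proofmain}. \end{proof}

Theorems \ref{structure} and \ref{simply} describe the subvarieties
explicitly. They need not be components of fixed loci of automorphisms of
$M$: Subsection \ref{octa} gives a counterexample in $M^{[6]}$.

The next theorem makes no assumption on the surface.

\begin{theorem}\label{anyK3}
Let $M$ be any K3 surface, and $\omega_M$ any K\"ahler class on $M$. For all
but countably many $t$ such that $\omega_M-t\delta$ is K\"ahler, $M^{[n]}$
has a proper trianalytic subvariety if and only if {\rm (A)} holds.
\end{theorem}

\begin{proof} See Subsection \ref{proofany}. \end{proof}

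Now let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$ type, that is, a
deformation of $M^{[n]}$. Its {\bf period} is the 3-plane
$P\subset H^2(X,\R)$ spanned by the K\"ahler classes of the induced complex
structures. Let $N=P^\perp\cap H^2(X,\Z)$ be the lattice of $SU(2)$-invariant
classes. It is negative definite for the Bogomolov--Beauville form $q$. We say
that $X$ has {\bf real multiplication} if a self-adjoint endomorphism of
$N^\perp\otimes\Q$ acts on $P$ as an irrational scalar. For fixed $N$, such
periods form a countable union of submanifolds of positive codimension.

\begin{theorem}\label{type}
Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$ type without real
multiplication, with $\rk N\leq7$. Assume one of the following:
\begin{itemize}
\item[(a)] $\rk N\leq1$;
\item[(b)] $X=M^{[n]}$, and $N+\Z\delta$ is negative definite;
\item[(c)] $q(x)<-98(n-1)^3$ for all non-zero $x\in N$.
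\end{itemize}
Then $X$ has no proper trianalytic subvarieties.
\end{theorem}

\begin{proof} Combine Theorem \ref{general} and Lemma \ref{abc}. \end{proof}

It follows that if $\rho(M)\leq1$, with $M$ projective or not, then no
metric on $M^{[n]}$ has a proper trianalytic subvariety
(Corollary \ref{rankone}).

The optimal statement would be Theorem \ref{type} without the assumptions
(a)--(c). We have neither proved nor disproved it. In particular, when $M$ has
positive algebraic dimension and $\rho(M)\geq2$, some special K\"ahler classes
are not covered by our results.

\subsection{Contents}

\begin{itemize}
\item Section \ref{prelim} recalls the basic facts, and gives two constraints
on a trianalytic family of subschemes, one cohomological and one local.
\item Section \ref{surfaces} is about K3 surfaces of algebraic dimension zero
and correspondences between them.
\item In Section \ref{shape} we find the shape of a trianalytic subvariety.
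Here we use only that its normalization is K\"ahler and holomorphically
symplectic.
\item In Section \ref{kahler} we bring in the K\"ahler class, prove
Theorem \ref{main}, and construct the surface in $M^{[6]}$.
\item In Section \ref{deform} we deduce Theorems \ref{anyK3} and \ref{type}
by deforming the metric.
\end{itemize}

\section{Hyperk\"ahler manifolds and Hilbert schemes}\label{prelim}

\subsection{Trianalytic subvarieties}

Subvarieties are closed and irreducible. A compact hyperk\"ahler manifold is
{\bf simple} if it is simply connected and $H^{2,0}$ is spanned by the
holomorphic symplectic form $\sigma$.

\begin{theorem}[Verbitsky \cite{V1,V2}]\label{basic}
Let $X$ be a compact hyperk\"ahler manifold.
\begin{itemize}
\item[(i)] A complex subvariety $Z$ is trianalytic if and only if its class
$[Z]$ is $SU(2)$-invariant.
\item[(ii)] For all but countably many induced complex structures, every
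complex subvariety is trianalytic.
\item[(iii)] The normalization $\tilde Z$ of a trianalytic subvariety is a
hyperk\"ahler manifold, and $f:\tilde Z\to X$ is a hyperk\"ahler immersion.
\end{itemize}
\end{theorem}

In (iii), the tangent bundle $\cT_{\tilde Z}$ is a quaternionic subbundle of
$f^*\cT_X$. Its orthogonal complements for $\sigma$ and for the K\"ahler form
therefore coincide. Denote this holomorphic subbundle by $\cN$. Using the
K\"ahler form as a Dolbeault representative of $\omega$, we see that
\begin{equation}\label{vanish}
\text{the image of }\omega\in H^1(X,\Omega^1_X)\text{ in }
H^1(\tilde Z,\cN^*)\text{ is zero.}
\end{equation}

\begin{lemma}\label{pairing}
Let $f:Y\to X$ be a holomorphic map of simple hyperk\"ahler manifolds such
that $f^*\sigma$ is symplectic. Let $f^*\cT_X=\cT_Y\oplus\cN$ be the
$\sigma$-orthogonal decomposition. Assume that $\omega\in H^{1,1}(X)$ has
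zero image in $H^1(Y,\cN^*)$. Then, for all $\alpha\in H^{1,1}(X)$,
\[ q_Y(f^*\omega,f^*\alpha)=c\,q_X(\omega,\alpha),\qquad
c=\frac{q_Y(f^*\sigma,f^*\bar\sigma)}{q_X(\sigma,\bar\sigma)}. \]
\end{lemma}

\begin{proof}
Let $\dim X=2n$, and let $\tr_\sigma:\Omega^2_X\to\cO_X$ be the contraction
with $\sigma^{-1}$, so that
$n\gamma\wedge\sigma^{n-1}=\tr_\sigma(\gamma)\sigma^n$.
Apply the Fujiki relation $\int\beta^{2n}=Cq(\beta)^n$ to
$\beta=\sigma+\bar\sigma+s\alpha$. The coefficients of $s^0$ and $s^2$ give
\[ n\int\alpha^2(\sigma\bar\sigma)^{n-1}=
\frac{q(\alpha)}{q(\sigma,\bar\sigma)}\int(\sigma\bar\sigma)^n. \]
Hence
$\tr_\sigma(\omega\alpha)=q(\omega,\alpha)\,\bar\sigma/q(\sigma,\bar\sigma)$
in $H^2(X,\cO_X)=\C\bar\sigma$. The same formula holds on $Y$. The pullback
of $\tr_\sigma(\omega\alpha)$ is the sum of a contraction over $\cT_Y$ and a
contraction over $\cN$, and the latter vanishes by assumption. Thus
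$f^*\tr_\sigma(\omega\alpha)=\tr_{f^*\sigma}(f^*\omega\cdot f^*\alpha)$,
which is the assertion.
\end{proof}

\subsection{Families of subschemes}

Let $M$ be a K3 surface with symplectic form $\sigma_M$, and
$\pi:M^{[n]}\to M^{(n)}$ the map to the symmetric power. By \cite{Be},
$H^2(M^{[n]},\Z)$ is the orthogonal sum $H^2(M,\Z)\oplus\Z\delta$, with
$q(\delta)=2-2n$. The first summand is pulled back from $M^{(n)}$, and
$\delta=-c_1(\cO^{[n]})$, where $\cO^{[n]}$ is the tautological bundle.

Let $B$ be a connected manifold and $F:B\to M^{[n]}$ a holomorphic map, with
$\pi F=x_1+\dots+x_n$ for holomorphic maps $x_j:B\to M$. Then
$F^*\alpha=\sum x_j^*\alpha$ for $\alpha\in H^2(M)$, and, by
\cite[Proposition 4.5]{V3},
\begin{equation}\label{trace}
F^*\sigma=\sum x_j^*\sigma_M
\end{equation}
as differential forms. The next lemma is a case of Hartshorne's connectedness
principle \cite{Ha}.

\begin{lemma}\label{collide}
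In this situation, assume that any two distinct maps among the $x_j$ agree
only in codimension at least 2. Then distinct maps agree nowhere.
\end{lemma}

\begin{proof}
Outside a subset of codimension at least 2, the locally free algebra
$F^*\cO^{[n]}$ is a product, with one factor for each of the distinct maps.
By Hartogs' theorem the corresponding idempotents extend to $B$. So the family
of subschemes splits into disjoint closed pieces, each containing one of the
graphs.
\end{proof}

We use two results of Nikulin (\cite{N1}, \cite[Chapter 15]{Hu}). A
non-trivial symplectic automorphism of finite order of a K3 surface has a
finite non-empty set of fixed points. If a finite group $G$ acts faithfully
and symplectically on a K3 surface, then its Picard number is at least 8 for
$|G|=2$, and at least 12 for $|G|\geq3$.

\begin{claim}\label{fixed}
If {\rm (A)} holds, then $M^{[n]}$ has a proper trianalytic subvariety.
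\end{claim}

\begin{proof}
The automorphism acts non-trivially on $M^{[n]}$ and preserves $\sigma$ and
$\omega$. It therefore preserves the hyperk\"ahler structure, and the
components of its fixed locus are trianalytic. Near a fixed point in $M$ it is
diagonal in suitable coordinates. A monomial subscheme of length $n-d$ at this
point, together with a varying orbit, gives a 2-dimensional family of fixed
subschemes.
\end{proof}

\section{K3 surfaces of algebraic dimension zero}\label{surfaces}

From here to the end of Subsection \ref{proofmain}, $M$ has algebraic
dimension zero.

\subsection{The orbifold covering}

The lattice $\NS(M)$ is negative definite. Its orthogonal complement $T(M)$ in
$H^2(M,\Q)$ is the smallest rational subspace whose complexification contains
$\sigma_M$. The same holds for 2-dimensional tori of algebraic dimension zero.
Symplectic automorphisms act trivially on $T(M)$, so they form a finite group
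$\Aut_s(M)$.

The surface $M$ has finitely many curves, and they can be contracted to
rational double points (see \cite[Chapter 17]{Hu}). Denote the contracted
surface by $\bar M$. Its smooth locus $M^\circ$ is the complement of the
curves in $M$.

\begin{theorem}\label{orbifold}
\begin{itemize}
\item[(i)] {\rm (Kobayashi--Todorov \cite{KT})} Every class of
$T(M)\otimes\R$ which lies in the positive cone of $H^{1,1}(M,\R)$ is
represented by a Ricci-flat orbifold K\"ahler metric on $\bar M$.
\item[(ii)] {\rm (Campana \cite[Corollary 6.7]{C})} We have $\bar M=S/G_0$,
where $G_0$ is a finite group of symplectic automorphisms, and $S$ is either a
torus, or a K3 surface with rational double points whose smooth locus is simply
connected.
\end{itemize}
\end{theorem}

We call these alternatives {\bf the torus case} and {\bf the K3 case}. In
both, $S$ has no curves.

\begin{lemma}\label{even}
Let $S_1,\dots,S_k$ be normal compact surfaces without curves.
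\begin{itemize}
\item[(i)] Every subvariety of $\prod S_i$ projects generically finitely onto
the product of some of the factors. In particular, it has even dimension.
\item[(ii)] A non-constant meromorphic map $S_1\mero S_2$ is a finite
morphism, unramified outside a finite set.
\end{itemize}
\end{lemma}

\begin{proof}
A subvariety is either generically finite over its image in
$\prod_{i<k}S_i$, or is the product of this image with $S_k$. This gives (i)
by induction. In (ii), the map is dominant and its graph has no curves. So both
projections of the graph are finite, and the first is an isomorphism by
normality. All analytic subsets of $S_1$ other than $S_1$ are finite.
\end{proof}

Let $\psi:M\mero W$ be a dominant meromorphic map to a K3 surface. By
Lemma \ref{even}, it induces a finite map $\bar M\to\bar W$. In the K3 case,
$S\to\bar W$ is a universal covering outside a finite set. Therefore
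\begin{equation}\label{galois}
\bar W=S/G,\qquad G_0\subset G\subset\Aut_s(S),\qquad \deg\psi=[G:G_0],
\end{equation}
and any two finite maps $S\to\bar W$ differ by an automorphism of $S$.

\begin{lemma}\label{eight}
If $\deg\psi\geq2$, then $\rho(M)\geq8$. If moreover $\rho(M)\leq11$, then
$M^\circ$ is simply connected.
\end{lemma}

\begin{proof}
Let $\hat S$ be the minimal resolution of $S$. Pullback identifies $T(M)$
with $T(\hat S)$. In the torus case this gives $\rho(M)\geq16$. In the K3 case
it gives $\rho(M)=\rho(\hat S)$, and we apply Nikulin's bounds to the action
of $G\neq1$ on $\hat S$. If $\rho(M)\leq11$, then $|G|=2$, so $G_0$ is trivial.
\end{proof}

\subsection{Correspondences and punctual subschemes}

\begin{proposition}\label{corr}
Let $W$ be a K3 surface or a 2-dimensional torus, of algebraic dimension zero.
Let $\Gamma$ be the normalization of a surface in $W\times M$ which is finite
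over $W$ and dominates $M$. Then $\Gamma\to M$ is bimeromorphic.
\end{proposition}

\begin{proof}
Since $M$ is simply connected, by purity of the branch locus it suffices to
show that $\Gamma\to M$ is unramified at the general point of each curve
$C\subset\Gamma$ which it does not contract.

Let $\bar\Gamma$ be the normalization of the image of $\Gamma$ in
$\bar W\times\bar M$, where $\bar W=W$ for a torus. By Lemma \ref{even}, it is
finite over both factors and unramified outside a finite set, and $C$ maps to
a point of $\bar\Gamma$. The germs of $\bar W$, $\bar M$, $\bar\Gamma$ at the
images of $C$ have a common local universal covering $B=(\C^2,0)$. They are
the quotients $B/H_1$, $B/H_2$ and $B/(H_1\cap H_2)$ by finite groups, the
last because $\bar\Gamma\to\bar W\times\bar M$ is generically injective.

In suitable coordinates, $H_1$ and $H_2$ generate a relatively compact
subgroup $H\subset SL(2,\C)$. Indeed, in the K3 case $S$ covers $\bar\Gamma$,
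and both groups lie in the finite group of deck transformations of
$B\to S/\Aut_s(S)$. In the torus case $\bar\Gamma$ is covered by a torus
isogenous to $S$, which can be taken Galois over $\bar W$. In flat
coordinates, both groups then consist of elements of
$\operatorname{End}(S)\otimes\Q$ of determinant 1. Such elements act trivially
on $T(S)$ and isometrically on the definite space $\NS(S)\otimes\R$, so they
form a bounded group.

Let $\nu$ be a divisorial valuation on $B$ lying over $C$, with residue field
$K$ and uniformizer $s$. Let $I\subset H$ be the subgroup which preserves
$\nu$ and acts trivially on $K$. The homomorphism $I\to K^*$,
$g\mapsto g(s)/s$, is injective. For an element $g$ of the kernel satisfies
$\nu(g\varphi-\varphi)>\nu(\varphi)$ for all $\varphi\neq0$; so it is
unipotent on linear forms, and is trivial by relative compactness. In
particular, $I$ has at most one subgroup of each finite order.

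The curve $C$ maps onto curves in $W$ and in $M$, and the ramification indices
of $\nu$ over these are $|I\cap H_1|$ and $|I\cap H_2|$. The symplectic forms
of $W$ and $M$ have no zeros, so both indices are equal to
$1+\nu(dx\wedge dy)$. Hence $I\cap H_1=I\cap H_2$. The ramification index of
$\Gamma\to M$ along $C$ is $[I\cap H_2:I\cap H_1\cap H_2]=1$.
\end{proof}

The following is an orbifold version of the holonomy argument of
\cite[Section 6]{V3}.

\begin{lemma}\label{punctual}
Assume that $M^\circ$ is simply connected. Let $\xi:M\mero M^{[k]}$ be a
meromorphic map with $\pi\xi(x)=kx$. Then $\xi(x)$ is defined by a power of
the maximal ideal $\mathfrak m_x$. In particular, $\xi$ is holomorphic.
\end{lemma}

\begin{proof}
Take a metric as in Theorem \ref{orbifold} (i). It is not flat, because a
compact flat orbifold has infinite orbifold fundamental group. So its holonomy
is $SU(2)$, which acts irreducibly on each $S^l\Omega^1$.

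Let $l$ be maximal such that the ideal of $\xi(x)$ lies in $\mathfrak m_x^l$
for general $x$. The terms of degree $l$ of its elements define a non-zero
saturated subsheaf of the orbifold bundle $S^l\Omega^1$. This subsheaf has
degree zero, since the K\"ahler class is orthogonal to $\NS(M)$. Hence it is
parallel (\cite[Chapter V]{Ko}; the proof is the same on orbifolds), and has
full rank. By Nakayama's lemma the ideal is $\mathfrak m_x^l$.
\end{proof}

\section{Trianalytic subvarieties and meromorphic maps of K3 surfaces}
\label{shape}

Let $Z\subset M^{[n]}$ be a trianalytic subvariety of dimension $2m>0$, with
normalization $f:\tilde Z\to M^{[n]}$. This section proves the following.

\begin{theorem}\label{structure}
There exist a K3 surface $W$, a finite subscheme $\eta\subset M$, and a
meromorphic map $\Phi$ from $W$ to a Hilbert scheme of points on $M$, such that
\[ \{w_1,\dots,w_m\}\mapsto\eta\sqcup\Phi(w_1)\sqcup\dots\sqcup\Phi(w_m) \]
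is a bimeromorphic map $W^{[m]}\mero Z$. For general $w$ we have
$\pi\Phi(w)=\sum_{j=1}^r k_j\psi_j^{-1}(w)$, where $k_j>0$ and
$\psi_j:M\mero W$ are distinct dominant meromorphic maps. If $m\geq2$, then
$r=1$.
\end{theorem}

\subsection{A covering of the subvariety}

Let $\bar\pi:M^{[n]}\to\bar M^{(n)}$ be the natural map. It is a projective
morphism. We begin with the semismallness argument of \cite[Section 4]{V3}.

\begin{lemma}\label{semismall}
Every subvariety $D\subset\tilde Z$ satisfies
$\dim D-\dim\bar\pi f(D)\leq\codim D$.
\end{lemma}

\begin{proof}
Near a general point of $D$, write $\pi f=\sum x_j$. If $x_j$ maps into a
curve, then $x_j^*\sigma_M=0$. Otherwise $x_j$ is locally constant on the
fibers of $\bar\pi f|_D$. By \eqref{trace}, these fibers are tangent to the
radical of $f^*\sigma|_D$. The radical has dimension at most $\codim D$,
because $f^*\sigma$ is symplectic.
\end{proof}

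Let $\tilde Z\to Z_0\to\bar M^{(n)}$ be the Stein factorization. Taking
$D=\tilde Z$, we see that $\tilde Z\to Z_0$ is bimeromorphic.

\begin{lemma}\label{cover}
There is a finite surjective map $h:Y\to Z_0$ and a finite map
$(y_1,\dots,y_n):Y\to S^n$ which induce the same map to $\bar M^{(n)}$, with
the following properties. In the torus case, $Y$ is a torus isogenous to $S^m$
and the $y_j$ are affine. In the K3 case, $Y=S^m$ and each $y_j$ depends on at
most one coordinate.
\end{lemma}

\begin{proof}
Take a component of $Z_0\times_{\bar M^{(n)}}S^n$ which dominates $Z_0$. By
Lemma \ref{even}, one of its projections to $S^m$ is generically finite, and
is an unramified covering outside a subset of codimension at least 2. So the
component is bimeromorphic to $Y=S^m$ in the K3 case, and to an unramified
covering $Y$ of $S^m$ in the torus case. We obtain meromorphic maps
$y_j:Y\mero S$.

Meromorphic maps of tori are affine. In the K3 case, a non-constant $y_j$ is
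dominant. The pullback of the symplectic form under $y_j$ is then a non-zero
combination $\sum\lambda_i\sigma_i$ of the forms of the factors of $S^m$. Its
square is zero, so only one $\lambda_i$ is non-zero. Thus $y_j$ depends on one
coordinate, and it is holomorphic by Lemma \ref{even}.

In both cases $Y\to\bar M^{(n)}$ is a finite morphism. Since $Y$ is normal,
its lifting $h$ to $Z_0$ is a finite morphism as well.
\end{proof}

Let $x_j:Y\to\bar M$ be induced by $y_j$, and let $F:Y\mero M^{[n]}$ be
induced by $h$. The variety $Y$ has no divisors, and hence no non-constant
meromorphic functions. The part of the subscheme $F(y)$ which lies over the
constant maps $x_j$ varies meromorphically in a projective variety. So it is a
fixed subscheme $\eta$.

The next lemma adapts the observation that symplectic resolutions force
reflections; compare \cite{KV}.

\begin{lemma}\label{reflection}
Let $y$ be a smooth point of $Y$, and $H$ an irreducible germ at $y$, at no
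point of which $F$ is holomorphic. Then the germ $(Y,y)$ has an automorphism
$\theta\neq1$ of finite order which fixes $H$ pointwise and satisfies
$F\circ\theta=F$.
\end{lemma}

\begin{proof}
Note first that
\begin{equation}\label{crepant}
\begin{minipage}{0.8\linewidth}
a bimeromorphic morphism from $\tilde Z$ to a normal variety is an isomorphism
over the smooth locus of that variety.
\end{minipage}
\end{equation}
Indeed, the form $(f^*\sigma)^m$ descends to the smooth locus by Hartogs'
theorem. It has no zeros on $\tilde Z$, so the Jacobian has no zeros.

The map $h$ is unramified in codimension 1, as $Y$ has no divisors. Near $y$
it is therefore the quotient by a finite group. A point with trivial
stabilizer maps to a smooth point of $Z_0$, and $F$ is holomorphic there by
\eqref{crepant}. Hence $H$ lies in the fixed locus of a non-trivial element of
the group.
\end{proof}

Since $\bar\pi F=\sum x_j$, such a $\theta$ permutes the germs of the maps
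$x_j$.

\subsection{Separation of variables}

\begin{proposition}\label{separate}
In the torus case too, we can take $Y=S^m$, with each $y_j$ depending on at
most one coordinate.
\end{proposition}

\begin{proof}
A non-constant affine map $Y\to S$ is surjective. For each non-constant $y_j$,
let $K_j=\ker dy_j$. It has codimension 2. Let $K_j^\perp$ be its orthogonal
complement for the constant symplectic form $F^*\sigma$. We have
$\bigcap K_j=0$. We show that there are exactly $m$ distinct subspaces $K_j$.
This is clear for $m=1$.

Suppose that $K_1\neq K_2$. Then $(y_1,y_2):Y\to S^2$ is surjective by
Lemma \ref{even}. As $M$ is simply connected, some point $p\in S$ has a
non-trivial stabilizer in $G_0$. The graph $\mathcal B$ of $S\mero M$ has a
1-dimensional fiber $E$ over $p$. Choose $y\in Y$ with $y_1(y)=y_2(y)=p$, and
use linear coordinates centered at $y$ and $p$.

The map $F$ is not holomorphic at any point of $\{y_1=p\}$, since the support
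of $F$ has all points of $E$ among its limits there. Take $\theta$ from
Lemma \ref{reflection}. It permutes the germs $gy_j$, $g\in G_0$, so it is
linear. It preserves $F^*\sigma$ and has finite order, so its fixed subspace is
symplectic, and is equal to $K_1$. The image of $\theta-1$ is $K_1^\perp$.
Write
\[ y_2\circ\theta=y_2+\mu y_1,\qquad \mu\in\operatorname{End}(\C^2). \]
The left side is the germ of some $gy_j$. So $\mu y_1$ is the germ of an
affine map $Y\to S$, and $\mu$ is zero or invertible.

Suppose that $\mu$ is invertible. Near $E^3\subset\mathcal B^3$ consider the
subset given by the equation $v_3=v_2+\mu v_1$, where $v_i\in\C^2$ are the
projections to $S$. Its components have dimension at least $6-2=4$. The part
where some $v_i$ vanishes has dimension at most 3. Hence $E^3$ lies in the
closure of the part where no $v_i$ vanishes.

It follows that the graph of $Y\mero M^n$ has a subvariety of dimension $2m-1$
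lying over $\{y_1=y_2=p\}$. This graph is finite over $\pi(Z)$. So $\tilde Z$
has a divisor whose image in $\bar M^{(n)}$ has dimension at most $2m-4$,
contrary to Lemma \ref{semismall}.

Thus $\mu=0$, that is, $K_1^\perp\subset K_2$. The distinct planes
$K_j^\perp$ are therefore symplectic and pairwise orthogonal. They span the
tangent space, so there are $m$ of them. Choosing one $y_j$ for each, we obtain
an isogeny $Y\to S^m$. Now precompose with an isogeny $S^m\to Y$ for which the
map $S^m\to S^m$ has scalar differential.
\end{proof}

The non-constant maps $x_j$ now fall into $m$ {\bf blocks}, according to the
coordinate $u_i\in S$ on which they depend. For fixed general $u_i$, the part
of $F$ supported on the $i$-th block varies in a fiber of $\pi$, which is
projective. So this part depends on $u_i$ only, and
\[ F(u_1,\dots,u_m)=\eta\sqcup F_1(u_1)\sqcup\dots\sqcup F_m(u_m). \]

\subsection{Proof of Theorem \ref{structure}}

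Let $m=1$. Then $W=\tilde Z$ is a K3 surface or a torus, of algebraic
dimension zero. The components of the support of the family of subschemes in
$W\times M$ are finite over $W$. Apart from those given by $\eta$, they
dominate $M$. By Proposition \ref{corr} they are graphs of dominant meromorphic
maps $\psi_j:M\mero W$. In particular $W$ has no holomorphic 1-forms, so it is
a K3 surface.

Let $m\geq2$. Call $u\in S$ good if $S$ is smooth at $u$, all $F_i$ are
holomorphic at $u$, and all non-constant $x_j$, viewed as maps $S\to\bar M$,
are local isomorphisms at $u$. All but finitely many points are good. We claim
that for good points $u_1,u_2$,
\begin{equation}\label{meet}
\text{if }F_1(u_1)\text{ and }F_2(u_2)\text{ meet, then }F_1(u_1)=F_2(u_2).
\end{equation}
Let $x_j(u_1)=x_k(u_2)$, with $x_j$, $x_k$ in the first and second blocks.
Complete $u_1,u_2$ to a point $y\in S^m$ with good coordinates, and let $H$ be
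the germ $\{x_j=x_k\}$ at $y$. By Lemma \ref{collide}, $F$ is not holomorphic
at any point of $H$. Take $\theta$ from Lemma \ref{reflection}.

Two germs lie in the same block exactly when their differentials have the same
kernel, so $\theta$ permutes the blocks. Each germ agrees on $H$ with its image
under $\theta$. Germs from one block which agree on $H$ are equal, and germs
from different blocks can agree on $H$ only if these are the first two blocks.
Since $\theta\neq1$, it exchanges the first two blocks. Now \eqref{meet}
follows from $F\circ\theta=F$ and $\theta(y)=y$.

The same holds for any two different blocks. A general point $x\in M$ lies in
some $F_i(u)$ for every $i$, and all such $u$ are good. Hence all subschemes
$F_i(u)$ containing $x$ coincide. So the $F_i$ have a common image $W'$, and we
obtain a meromorphic map $\psi:M\mero W'$ whose general fiber is the support
of the corresponding subscheme. The multiplicity of $\psi(x)$ at $x$ is
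constant for general $x$.

The surface $W'$ is dominated by $M$. Its smooth minimal model $W$ therefore
has algebraic dimension zero and $b_1=0$, so it is a K3 surface. A general
point of $Z$ determines the unordered set of its pieces $F_i(u_i)$, by means of
$\psi$. Hence $W^{[m]}\mero Z$ is bimeromorphic. \qed

\section{The K\"ahler class and the automorphisms}\label{kahler}

\subsection{Subvarieties swept out by automorphisms}

We keep the notation of Theorem \ref{structure}. In this subsection we assume
that {\em either $M^\circ$ is simply connected, or all $\psi_j$ have degree 1}.

In both cases $\psi=\psi_1$ is the quotient by a finite group
$G\subset\Aut_s(M)$, and $\psi_j=\psi\circ a_j^{-1}$ with $a_j\in\Aut(M)$,
$a_1=1$. In the first case this follows from \eqref{galois}. In the second,
$G$ is trivial, because bimeromorphic maps of K3 surfaces are isomorphisms. Put
$A=\bigcup a_jG$. Then $Z$ is the closure of the image of the map
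\begin{equation}\label{param}
F:M^m\mero M^{[n]},\qquad
F(u_1,\dots,u_m)=\eta\sqcup\bigsqcup_{i=1}^m\bigsqcup_{a\in A}\xi_a(au_i),
\end{equation}
where $\xi_a:M\mero M^{[k_a]}$ satisfies $\pi\xi_a(x)=k_ax$.

\begin{lemma}\label{symplectic}
All elements of $A$ are symplectic.
\end{lemma}

\begin{proof}
For $m\geq2$ we have $A=G$. Let $m=1$, so that $\tilde Z=W$. Write
$a^*\sigma_M=\lambda_a\sigma_M$, with $|\lambda_a|=1$. Let $\omega_0$ be the
projection of $\omega_M$ to $T(M)\otimes\R$. It has type $(1,1)$ and positive
square. Since $f^*\omega_0\in T(W)\otimes\R$ and
$f^*(\omega-\omega_0)\in\NS(W)\otimes\R$, Lemma \ref{pairing} and
\eqref{vanish} give $(f^*\omega_0)^2=c\,\omega_0^2$.

The map $\psi^*$ multiplies the intersection form of $T(W)$ by $\deg\psi$, and
$\psi^*f^*=\sum k_aa^*$ on $H^2(M)$. By the definition of $c$, we obtain
\[ \Bigl(\sum k_a\,a^*\omega_0\Bigr)^2=
\Bigl|\sum k_a\lambda_a\Bigr|^2\omega_0^2. \]
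By the Hodge index theorem, $a^*\omega_0\cdot b^*\omega_0\geq\omega_0^2$ for
all $a,b$. Thus $\sum k_a\leq|\sum k_a\lambda_a|$, and all $\lambda_a$ are
equal to $\lambda_1=1$.
\end{proof}

\begin{lemma}\label{thin}
Assume that all $\xi_a$ are holomorphic. Then $k_a=1$ and
$a^*\omega_M=\omega_M$ for all $a\in A$.
\end{lemma}

\begin{proof}
Fix general points $u_2,\dots,u_m$. Let $\zeta\in M^{[e]}$ be the part of
\eqref{param} which does not involve $u_1$. Let $U\subset M$ be the set of
$u_1$ for which the points $au_1$ are distinct and lie outside $\zeta$. By
Lemma \ref{symplectic}, the complement of $U$ is finite. Hence
$H^1(M,\mathcal V)\to H^1(U,\mathcal V)$ is injective for every vector bundle
$\mathcal V$.

Near $U\times\{(u_2,\dots,u_m)\}$ the map $F$ is holomorphic. Its lifting to
$\tilde Z$ is a local isomorphism there, because $F^*\sigma$ is symplectic by
\eqref{trace}.

Taking the union of disjoint subschemes gives a local isomorphism from an open
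subset of $\prod_aM^{[k_a]}\times M^{[e]}$ to $M^{[n]}$. It pulls $\sigma$
back to the sum of the symplectic forms of the factors. It pulls the Dolbeault
class $\omega$ back to the sum of the classes $\omega_M-t\delta$ of the factors
(with $\delta=0$ on $M^{[1]}$), because $\omega_M$ comes from the symmetric
power and $\cO^{[n]}$ becomes a direct sum. Over $U$ we obtain an orthogonal
decomposition
\[ F^*\cT_{M^{[n]}}=\bigoplus_{a\in A}(\cT_M\oplus\cN_a)\ \oplus\
\cT_\zeta M^{[e]}, \]
where $\cN_a$ is the symplectic normal bundle of $\xi_a\circ a:M\to M^{[k_a]}$.
The bundle $\cT_{\tilde Z}$ lies in the sum of the diagonal copy of $\cT_M$
and the last summand. Hence $\cN_a\subset\cN$.

By \eqref{vanish}, $\omega_M-t\delta$ has zero image in $H^1(U,\cN_a^*)$, and
therefore in $H^1(M,\cN_a^*)$. Suppose that $k=k_a\geq2$, and apply
Lemma \ref{pairing} to $\xi_a$. On $H^2(M)$ the map $\xi_a^*$ is multiplication
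by $k$, so $c=k^2$. Taking $\alpha\in H^{1,1}(M)$, we find
$\xi_a^*(\omega_M-t\delta)=k\omega_M$, that is, $\xi_a^*\delta=0$. Taking
$\alpha=\delta$, we find $0=k^2t(2k-2)$. This is impossible, so all $k_a$ are 1.

Finally, embed $\cT_M$ in $\cN$ over $U$ by putting a vector $v$ in the summand
indexed by $a\neq1$, and $-v$ in the summand indexed by 1. By \eqref{vanish},
the class $a^*\omega_M-\omega_M$ vanishes in $H^1(U,\Omega^1)$, hence in
$H^1(M,\Omega^1)$.
\end{proof}

\begin{proposition}\label{degree}
If all $\psi_j$ have degree 1, then $Z=M^{[n]}$.
\end{proposition}

\begin{proof}
The map \eqref{param} is holomorphic wherever the $u_i$ are distinct. For
$m=1$ this holds because $\tilde Z=W=M$. For $m\geq2$ we have $A=\{1\}$, the
normalization of $\pi(Z)$ is $M^{(m)}$, and we apply \eqref{crepant} to
$\tilde Z\to M^{(m)}$.

By Lemma \ref{symplectic}, the maps $au_i$ and the points of $\eta$ agree with
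each other only in codimension 2. By Lemma \ref{collide}, they never agree
while the $u_i$ are distinct. So $\eta$ is empty. Also $A=\{1\}$, since each
$a\in A$ has a fixed point. Now $\xi_1$ is holomorphic, because $F$ is, and
Lemma \ref{thin} gives $k_1=1$. Thus $m=n$.
\end{proof}

\begin{theorem}\label{simply}
Assume that $M^\circ$ is simply connected and $Z$ is proper. Then the general
point of $Z$ is $\eta\sqcup Au_1\sqcup\dots\sqcup Au_m$, where $\eta$ is fixed
and $A$ is a finite set of symplectic automorphisms preserving $\omega_M$. The
set $A$ contains a non-trivial group $G$ with $AG=A$. If $m\geq2$, then $A=G$.
\end{theorem}

\begin{proof}
Apply Lemmas \ref{punctual}, \ref{symplectic} and \ref{thin}. All $\psi_j$ have
degree $|G|$, so $G\neq1$ by Proposition \ref{degree}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Part (i) follows from Theorem \ref{structure} and Proposition \ref{degree},
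since $m\sum k_j\deg\psi_j\leq n$.

The first assertion of (ii) follows from (i) and Lemma \ref{eight}. A very
general K3 surface with a symplectic involution has $\NS\cong E_8(-2)$
\cite{N1}, so it has algebraic dimension zero and Picard number 8.
Claim \ref{fixed} applies to it, for every $n$ and every invariant K\"ahler
class.

In (iii), condition (A) is sufficient by Claim \ref{fixed}. Conversely, suppose
that a proper trianalytic subvariety exists. Then $M^\circ$ is simply connected
in all three cases, by (i) and Lemma \ref{eight}. The group $G$ of
Theorem \ref{simply} has order at most $n$, and any of its non-trivial elements
satisfies (A). \qed

\subsection{A trianalytic surface which is not a fixed component}\label{octa}

The case $A\neq G$ of Theorem \ref{simply} does occur. Let $M$ be the quartic
$x^4+y^4+z^4+w^4=0$. The quaternion group
$Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ acts symplectically on $M$
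through the first two coordinates, by
$\mathbf i(x,y)=(\sqrt{-1}\,x,-\sqrt{-1}\,y)$ and $\mathbf j(x,y)=(y,-x)$.
The four points with $x=y=0$ have stabilizer $Q$, the four points with $z=w=0$
have stabilizer $\pm1$, and all other stabilizers are trivial. Put
$A=\{\pm1,\pm\mathbf i,\pm\mathbf j\}$.

\begin{proposition}
The closure $Z\subset M^{[6]}$ of the family of subschemes $Au$, $u\in M$
general, is trianalytic for every $Q$-invariant K\"ahler class. It is not a
component of the fixed locus of a group of automorphisms of $M$.
\end{proposition}

\begin{proof}
Let $0\neq u\in\C^2$. The polynomials of degree at most $0,1,2,3$ restrict to
spaces of functions on $Au$ of dimensions $1,3,5,6$. Indeed, the vectors
$u,\mathbf iu,\mathbf ju$ are not all proportional, so linear forms give two
odd functions. The squares of these vectors are three distinct points of the
quadric cone in $S^2\C^2$. They are not collinear, since a line through them
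would be a ruling. So even polynomials of degree at most 2 give all three even
functions. Their products with linear forms give all odd functions.

Locally in $u$, choose homogeneous polynomials $p_1,\dots,p_6$ of degrees
$0,1,1,2,2,3$ which give a basis of functions on $Au$. A homogeneous polynomial
of degree $d$ is equal on $sAu$ to
$\sum_{\deg p_i\leq d}c_i(u)s^{d-\deg p_i}p_i$, with $c_i$ holomorphic. So the
family $sAu$ extends flatly to $s=0$, with the $p_i$ as a frame of $\cO^{[6]}$.
The determinant of the evaluation map $\cO^{[6]}\to\cO^A$ vanishes at $s=0$ to
order $\sum\deg p_i=9$. At a point with stabilizer $\pm1$ there are three
separate pairs $\pm su$. The family extends in the same way, and the order
is 3.

Thus $u\mapsto Au$ is holomorphic on the blow-up $\hat M$ of the eight points.
It descends to a generically injective map $f$ from $W=\hat M/\pm1$ to
$M^{[6]}$. The pullback of $\delta$ to $\hat M$ is the sum of the exceptional
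curves with multiplicities 9 and 3. A class $\alpha\in H^2(M)^Q$ pulls back to
$6\alpha$. Hence
\[ (f^*\alpha)^2=18\,q(\alpha),\quad f^*\alpha\cdot f^*\delta=0,\quad
(f^*\delta)^2=-\tfrac12(4\cdot81+4\cdot9)=18\,q(\delta). \]
The K\"ahler classes $\omega_L$ of all induced complex structures $L$ are
$Q$-invariant and have the same square. So $\frac12\int_Z\omega_L^2$ does not
depend on $L$, and is equal to the volume of $Z$. By the equality case of
Wirtinger's inequality, the tangent spaces of $Z$ are quaternionic. Then $[Z]$
is $SU(2)$-invariant and $Z$ is trianalytic.

An automorphism $g$ of $M$ which fixes $Z$ pointwise satisfies $gA=A$, so
$g=\pm1$. The fixed component of $-1$ containing $Z$ has dimension 6.
\end{proof}

The proof uses only the stabilizers. It applies equally to a general induced
complex structure of a $Q$-invariant hyperk\"ahler metric on $M$, and such a
surface has no curves.

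\section{Deformations of the hyperk\"ahler structure}\label{deform}

\subsection{Moving a trianalytic subvariety}

Put $\eps=\delta/(2n-2)$. A {\bf wall class} on $M^{[n]}$ is a class of negative
square of the form
\begin{equation}\label{wall}
x+\bigl(b(n-1)+b'\bigr)\eps,\qquad x^2-2bb'\geq-2,\quad |b(n-1)-b'|\leq n-1,
\end{equation}
with $x\in H^2(M,\Z)$ and $b,b'\in\Z$. Its square is at least $-(n+3)/2$. We
use the following facts on manifolds $X$ of $K3^{[n]}$ type.

\begin{itemize}
\item Parallel transport preserves the set of wall classes, so this set is
defined for every $X$. The K\"ahler cone is a connected component of the
complement, in the positive cone, of the hyperplanes orthogonal to wall classes
of type $(1,1)$ \cite{BM,BHT,Mo,AV}.
\item Parallel transport preserves the natural orientation of positive
3-planes. A parallel transport operator which respects the Hodge structures and
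takes a K\"ahler class to a K\"ahler class is induced by an isomorphism
(\cite{V5}, \cite[Theorem 1.3 and Section 4]{Ma}).
\item The Lie algebra $\mathfrak{so}(H^2(X,\Q))=\bigwedge^2H^2(X,\Q)$ acts on
$H^*(X,\Q)$. For a hyperk\"ahler structure with period $P$, the algebra
$\mathfrak{su}(2)$ acts as $\bigwedge^2P$ \cite{V4,LL}.
\end{itemize}

The next proposition is a variant of the twistor path argument; compare
\cite{SV}.

\begin{proposition}\label{move}
Let $Z\subset X$ be trianalytic, and let $V\subset H^2(X,\R)$ be a subspace
containing $P$ such that $\bigwedge^2V$ annihilates $[Z]$. Let $X'$ be a
hyperk\"ahler manifold whose period is mapped into $V$ by a parallel transport
operator $H^2(X')\to H^2(X)$. Then $X'$ has a trianalytic subvariety of
dimension $\dim Z$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the set of positive 3-planes in $V$ which are orthogonal
to no wall class. It contains $P$ and the image $P'$ of the period of $X'$. It
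is the complement of a locally finite union of submanifolds of codimension 3 in
a connected manifold, so it is open and connected. Hence $P$ can be joined to
$P'$ in $\mathcal U$ by finitely many paths
$\langle e_1,e_2,e_3(s)\rangle$, along each of which two vectors stay fixed. We
may take $e_3(s)$ orthogonal to $e_1$ and $e_2$.

For the first path, choose the induced complex structure for which $e_3(0)$ is
a K\"ahler class. The classes $e_3(s)$ have type $(1,1)$ and cross no wall, so
they are K\"ahler. The subvariety $Z$ is complex, and its class is
$SU(2)$-invariant for each of the resulting metrics. So it stays trianalytic.

Repeating this, we obtain a hyperk\"ahler structure with period $P'$ for which
$Z$ is trianalytic. By the Torelli theorem quoted above, it is isomorphic to
that of $X'$, up to scale and rotation of the complex structures.
\end{proof}

\subsection{Proof of Theorem \ref{anyK3}}\label{proofany}

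Let $P_t$ be the period of $\omega_M-t\delta$, and let $V$ be spanned by
$\operatorname{Re}\sigma_M$, $\operatorname{Im}\sigma_M$, $\omega_M$ and
$\delta$. For $t\neq t'$, the algebras $\bigwedge^2P_t$ and
$\bigwedge^2P_{t'}$ generate $\bigwedge^2V$. So an integral class is
$SU(2)$-invariant for at most one $t$, unless $\bigwedge^2V$ annihilates it. We
discard the countably many $t$ which arise in this way.

Suppose that there is a proper trianalytic subvariety for one of the remaining
values of $t$. By Theorem \ref{basic} (ii), some complex structure induced by
the hyperk\"ahler metric of $(M,\omega_M)$ gives a K3 surface $M'$ without
curves. Let $\omega_{M'}$ be its K\"ahler class. For small $t'>0$, the class
$\omega_{M'}-t'\delta$ is K\"ahler on $M'^{[n]}$, and its period lies in $V$.
By Proposition \ref{move} and Theorem \ref{main} (iii), condition (A) holds
for $(M',\omega_{M'})$. The automorphism preserves the hyperk\"ahler structure
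of the surface, so (A) holds for $(M,\omega_M)$. The converse is
Claim \ref{fixed}. \qed

\subsection{Manifolds with few invariant classes}

Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$ type, with $P$ and $N$ as in
the Introduction. Note that $N^\perp\otimes\Q$ is the smallest rational subspace
whose real span contains $P$, and that $N\otimes\Q$ contains no wall classes.

\begin{lemma}\label{rm}
If $X$ has no real multiplication, then $\bigwedge^2(N^\perp\otimes\R)$
annihilates the class of every trianalytic subvariety.
\end{lemma}

\begin{proof}
The annihilator $\mathfrak g\subset\bigwedge^2H^2(X,\R)$ is defined over $\Q$
and contains $\bigwedge^2P$. Decomposing it under this subalgebra, we find
\[ \textstyle\mathfrak g=\bigwedge^2P\oplus(P\wedge V')\oplus\mathfrak g_0,
\qquad V'\subset P^\perp,\quad \mathfrak g_0\subset\bigwedge^2P^\perp. \]
Taking commutators, we see that $\mathfrak g$ preserves $V=P\oplus V'$ and
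contains $\bigwedge^2V$.

Each conjugate $V^\tau$ of $V\otimes\C$, for $\tau\in\Aut(\C)$, is an
irreducible $\mathfrak g$-module. If it is not orthogonal to $V$, then
$\bigwedge^2V\cdot V^\tau$ is a non-zero subspace of both, and
$V^\tau=V\otimes\C$. So the distinct conjugates are pairwise orthogonal, and the
field of definition of $V$ is a real number field $\Q(\lambda)$.

Consider the operator which is $\tau(\lambda)$ on each $V^\tau$ and zero on the
orthogonal complement of their sum. It is rational and self-adjoint. It acts on
$P$ as $\lambda$, and hence preserves $N^\perp\otimes\Q$. By assumption,
$\lambda\in\Q$. So $V$ is rational, and contains $N^\perp$.
\end{proof}

Using parallel transport from a Hilbert scheme, write
$\Lambda=H^2(X,\Z)=\Lambda_{K3}\oplus\Z\delta$. The dual lattice is
$\Lambda^*=\Lambda_{K3}\oplus\Z\eps$. Let $x_N$ denote the orthogonal projection
of a class $x$ to $N\otimes\R$.

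\begin{lemma}\label{marking}
Let $\rk N\leq7$ and $\eps'\in\eps+\Lambda$. The parallel transport can be
changed so that $\eps_N=\eps'_N$, and $q(\eps,e)=1$ for some integral class
$e\in N^\perp$.
\end{lemma}

\begin{proof}
The lattice $N^\perp$ has rank at least 16 and is primitive in the unimodular
Mukai lattice of rank 24. So its discriminant group needs at most 8 generators.
By \cite[Corollary 1.13.5]{N2}, it has a hyperbolic plane as a direct summand.
Let $e,e'$ be a standard basis of this plane.

Replace the component of $\eps'$ in this plane by $e'+je$. The squares of all
elements of $\eps+\Lambda$ are congruent modulo 2, so we can choose $j\in\Z$ to
get $q(\eps')=q(\eps)$. Then $\delta'=(2n-2)\eps'$ is primitive, since
$q(\delta',\eps')=-1$. It has the same square, divisibility and class in
$\Lambda^*/\Lambda$ as $\delta$. By Eichler's criterion
\cite[Proposition 3.3]{GHS}, $\delta$ is mapped to $\delta'$ by an
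orientation-preserving isometry which acts trivially on $\Lambda^*/\Lambda$.
Such an isometry is a monodromy operator \cite[Section 9]{Ma}.
\end{proof}

\begin{theorem}\label{general}
Assume that $X$ has no real multiplication, that $\rk N\leq7$, and that
\begin{equation}\label{short}
q(\eps'_N)>-\frac1{2n-2}\quad\text{for some }\eps'\in\eps+\Lambda.
\end{equation}
Then $X$ has no proper trianalytic subvarieties.
\end{theorem}

\begin{proof}
Apply Lemma \ref{marking}. By \eqref{short}, the class $u=\eps-\eps_N$ has
negative square. Choose a very general positive 2-plane
$\Pi\subset N^\perp\otimes\R$ orthogonal to $u$. The rational classes orthogonal
to $\Pi$ form the negative definite space $(N\otimes\Q)\oplus\Q\eps$. Choose
$\omega\in N^\perp\otimes\R$ orthogonal to $\Pi$, with $q(\omega)>0$ and
$t=q(\omega,u)>0$. Then $\omega=\omega_M-t\delta$ with
$\omega_M\in\Lambda_{K3}\otimes\R$.

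Let $x\in\Lambda_{K3}$ be orthogonal to $\Pi$, with $x^2=-2$. Then
$x-j\eps\in N\otimes\Q$ for some $j$, and $j=q(x,e)$ is an integer. As
$x-j\eps$ is not a wall class, $|j|\geq n$. Therefore
\begin{equation}\label{area}
|\omega_M\cdot x|=|j|\,t\geq nt.
\end{equation}
In particular, by surjectivity of the period map \cite{Hu}, there is a marked K3
surface $M$ with period $\Pi$ and K\"ahler class $\omega_M$. We orient $\Pi$ so
that the identification $H^2(M^{[n]},\Z)=\Lambda$ is a parallel transport. The
lattice $\NS(M)$ is negative definite of rank $\rk N$. So $M$ has algebraic
dimension zero and $\rho(M)\leq7$.

The last inequality in \eqref{wall} implies $bb'\geq0$. Hence a wall class of
type $(1,1)$ on $M^{[n]}$ is either a multiple of $\eps$, or $x+k\eps$ with
$x^2=-2$ and $|k|\leq n-1$. By \eqref{area}, the segment $\omega_M-t'\delta$,
$0<t'\leq t$, meets no wall. So $\omega$ is a K\"ahler class on $M^{[n]}$, and
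its period lies in $N^\perp\otimes\R$.

By Lemma \ref{rm} and Proposition \ref{move}, a proper trianalytic subvariety of
$X$ would give one in $M^{[n]}$. This contradicts Theorem \ref{main} (ii).
\end{proof}

\begin{lemma}\label{abc}
If $\rk N\leq7$, each of the conditions {\rm (a)--(c)} of Theorem \ref{type}
implies \eqref{short}.
\end{lemma}

\begin{proof}
The class $\eps$ is a wall class, so it does not lie in $N\otimes\Q$. If
$N+\Z\delta$ is negative definite, then $q(\eps_N)>q(\eps)=-1/(2n-2)$. This
settles (b), and the case $N=0$.

Let $\rk N=1$, and let $R$ generate $(N\otimes\Q)\cap\Lambda^*$. Since
$q(R,\Lambda)=\Z$, we may assume by Lemma \ref{marking} that
$|q(R,\eps)|\leq1/2$. Then $R=x+k\eps$ with $x\in\Lambda_{K3}$ and
$|k|\leq n-1$. As $R$ is not a wall class, $x^2<-2$. So $N+\Z\delta$ is negative
definite, which settles (a).

For (c), let $L$ be the projection of $\Lambda$ to $N\otimes\R$, with the form
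$-q$. Its dual $L^*=(N\otimes\Q)\cap\Lambda^*$ satisfies $(2n-2)L^*\subset N$.
So the non-zero vectors of $L^*$ have squared length greater than $49(n-1)/2$.
By \cite[Theorem 2.2]{Ba}, the covering radius of $L$ times the minimal length
in $L^*$ is at most $\frac12\rk L\leq\frac72$. The square of the covering radius
is therefore less than $1/(2n-2)$, and \eqref{short} follows.
\end{proof}

\begin{corollary}\label{rankone}
Let $M$ be any K3 surface with $\rho(M)\leq1$. Then $M^{[n]}$ has no proper
trianalytic subvarieties, for any K\"ahler class.
\end{corollary}

\begin{proof}
If $\NS(M)$ is negative definite, apply Theorem \ref{main} (ii). Otherwise
$\NS(M^{[n]})$ has rank 2 and is not negative definite, so $\rk N\leq1$.

Suppose that an endomorphism of $N^\perp\otimes\Q$ acts on $P$ as $\lambda$. The
minimal polynomial of $\lambda$, evaluated on this endomorphism, kills $P$, and
hence all of $N^\perp\otimes\Q$. So this space, of dimension 22 or 23, is a
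vector space over $\Q(\lambda)$. So is the smallest rational subspace whose
complexification contains $\sigma_M$, which has dimension 21. Hence
$\lambda\in\Q$, and Theorem \ref{type} (a) applies.
\end{proof}

\end{document}
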